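# Fluctuation, dissipation and escape in de Sitter space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the late-time motion of a massive quark coupled to a holographic conformal field theory in de Sitter space. An earlier analysis concluded that Hawking radiation keeps the quark at a finite distance inside the horizon. We show that its mode expansion omits a normalizable, exponentially growing mode, and that the quark escapes with probability one. At leading order in strong coupling, and for any mass, we obtain the Langevin equation and the distribution of horizon-crossing times in closed form, without assuming that the quark stays near the origin. The survival probability in $d$ spacetime dimensions decays as $e^{-(d-1)H\tau}$, and we prove an upper bound with this exponent at any coupling. We also treat the static patch at an arbitrary temperature. There is always exactly one unstable mode per direction. Its growth rate decreases strictly with the temperature and equals $H$ only in the Bunch-Davies state.

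## 1 Introduction

A freely falling observer in de Sitter space finds the Bunch-Davies vacuum to be thermal, with temperature $T_{\rm dS}=H/2\pi$ [1]. Unlike an ordinary heat bath, however, this state looks the same to every freely falling observer. It is therefore not obvious how much of the usual theory of friction and diffusion applies to it.

The gauge/gravity correspondence makes this question tractable at strong coupling. Conformal theories in the static patch are dual to hyperbolic black holes [2,3], and a heavy quark is the endpoint of an open string whose thermal fluctuations produce Brownian motion [4,5]. For accelerated quarks in flat space, the analogous problem has been studied both holographically [6] and at finite coupling [7].

Fischler, Nguyen, Pedraza and Tangarife [8] applied these methods to de Sitter space. For a very heavy quark close to the origin, they computed the noise and friction kernels and verified the fluctuation-dissipation relation between them. They also found that the mean squared displacement saturates inside the horizon, and attributed this to a balance between gravitational repulsion and blueshifted Hawking radiation.

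Later work on strings in this background addressed quark-antiquark pairs [9,10]. For probes coupled to free fields, Loganayagam and Shetye derived the radiation reaction and noise on a prescribed worldline [11]. Kolchmeyer and Liu showed that a quantized observer of finite mass in two dimensions is not tied to a fixed static patch [12]. These results do not decide whether a strongly coupled bath can hold a particle inside the horizon. To our knowledge, the conclusion of [8] has not been reexamined.

In this paper we show that the quark escapes, and we compute how. Our results are the following.

1. At any coupling, the probability of finding the quark in a given static patch tends to zero in every state. Under a mild condition on the momentum it is $O(e^{-(d-1)H\tau})$; see (3.2).
2. The string has a bound state, absent from [8], which grows as $e^{H\tau}$ for every mass. The correlators of [8] describe the fluctuations around the escaping trajectory.
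3. For a quark released from a thermalized trap, we find the probability distribution of the motion up to and across the horizon; see (4.15)–(4.18).
4. The instability persists at every temperature, with a rate that is monotonic in the temperature and obeys two-sided bounds; see (5.5) and (5.6).

Several of our tools come from statistical physics. The unstable normal mode of a particle coupled to a bath is central to reaction-rate theory [13,14]. Exit times from unstable states are commonly expressed through a Gaussian amplitude [15]. The freezing of comoving displacements is known for classical diffusion in expanding media [16].

Section 2 introduces the backgrounds, and section 3 proves the general bound. Section 4 contains the holographic computation in the Bunch-Davies vacuum, and section 5 treats other temperatures. We conclude in section 6. Technical steps are collected in four appendices.

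## 2 Holographic models of the static patch

We set $H$ and the AdS radius to one, and write $n=d-1\geq1$. The static and flat charts of de Sitter space are

$$ds^2_{\rm dS}=-(1-r^2)dt^2+\frac{dr^2}{1-r^2}+r^2d\Omega_{n-1}^2=-d\tau^2+e^{2\tau}d\vec y^{\,2}. \tag{2.1}$$

They are related by

$$\vec x=e^\tau\vec y,\qquad r=|\vec x|,\qquad e^\tau=e^t\sqrt{1-r^2}. \tag{2.2}$$

The static patch is the region $|\vec x|<1$, and the flat chart continues smoothly through its future horizon.

The dual of the Bunch-Davies vacuum is

$$ds^2=\frac{dz^2+(1-z^2/4)^2ds^2_{\rm dS}}{z^2}=\frac{dw^2+ds^2_{\rm dS}}{\sinh^2w},\qquad z=2\tanh\frac w2 . \tag{2.3}$$

As in [8], the flavor brane is modeled by the surface $z=z_m$, or $w=w_m$. We neglect quark loops and gravitational backreaction throughout.

With $r=\tanh\phi$, the static metric becomes $(-dt^2+d\mathbb H_n^2)/\cosh^2\phi$, where $\phi$ is the radial distance in hyperbolic space. The equilibrium state at temperature $T$ is dual to [2,3]

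$$ds^2=-h\,dt^2+\frac{dR^2}{h}+R^2d\mathbb H_n^2,\qquad h=R^2-1-\frac{\mu}{R^{d-2}}, \tag{2.4}$$

with

$$\mu=R_h^{d-2}(R_h^2-1),\qquad 4\pi T=dR_h-\frac{d-2}{R_h}. \tag{2.5}$$

For $T>0$, both $\mu$ and $T$ increase with the horizon radius $R_h$. The Bunch-Davies vacuum has $\mu=0$.

## 3 General considerations in de Sitter space

Before turning to the string, let us see what follows from symmetry alone. We make two assumptions.

First, the translations $\vec y\to\vec y+\vec b$ act on the Hilbert space of the quark and the fields by unitary operators $U(b)=e^{-iP\cdot b}$. Here $P$ is the conserved total comoving momentum.

Second, there is a single quark. The probability of finding it in a comoving region $B$ at time $\tau$ is $\langle E_\tau(B)\rangle$, where $E_\tau$ is a positive operator-valued measure obeying

$$E_\tau(\mathbb R^n)\leq1,\qquad U(b)E_\tau(B)U(b)^\dagger=E_\tau(B+b). \tag{3.1}$$

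We assume nothing about the mass, the coupling, conformal invariance or the existence of a gravity dual.

Let $p_r(\tau)$ be the probability that $|\vec x|<r$. Choose a weight $W(p)=(1+p^2/\Lambda^2)^\ell$ with $\Lambda>0$ and $\ell>n/2$. We claim that

$$p_r(\tau)\leq v_n r^n\,e^{-n\tau}\,\langle W(P)\rangle\int\frac{d^np}{(2\pi)^nW(p)}, \tag{3.2}$$

where $v_n$ is the volume of the unit ball.

The proof is an uncertainty argument of the kind used for covariant measurements [17]. It suffices to treat a pure state $\Psi$ with finite $\langle W(P)\rangle$. Set $\Psi'=W(P)^{1/2}\Psi$. The function $W^{-1/2}$ is the Fourier transform of a Bessel kernel $G\in L^1\cap L^2$, so

$$\Psi=\int d^nb\,G(b)\,U(b)^\dagger\Psi'.$$

The triangle and Cauchy-Schwarz inequalities, together with (3.1), give

$$\|E_\tau(B)^{1/2}\Psi\|^2\leq\|G\|_2^2\int d^nb\,\langle\Psi'|E_\tau(B+b)|\Psi'\rangle\leq\|G\|_2^2\,|B|\,\|\Psi'\|^2 . \tag{3.3}$$

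The last step is Fubini's theorem: each point lies in $B+b$ for a set of $b$ of volume $|B|$. The ball $|\vec x|<r$ has comoving volume $v_nr^ne^{-n\tau}$, and Plancherel's theorem evaluates $\|G\|_2^2$. This proves (3.2).

States with finite $\langle W(P)\rangle$ are dense, and $\|E_\tau(B)\|\leq1$. Hence $p_r(\tau)\to0$ in *every* state. Taking $r=1$, we conclude that no translation-invariant interaction can keep the quark inside the static patch.

## 4 Holographic computation

We now compute the motion in the Bunch-Davies vacuum. We first find the complete set of string modes, then obtain the correlators and the response, and finally follow the quark through the horizon.

### 4.1 Heavy quarks and string modes

The string tension is $g=\sqrt\lambda/2\pi$, where $\lambda$ is the 't Hooft coupling. We describe the embedding in the flat chart by $\vec y(\tau,w)$ and define $\vec X=e^\tau\vec y$. The full Nambu-Goto action is

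$$S=-g\int\frac{d\tau\,dw}{\sinh^2w}\sqrt{(1-V^2)(1+X'^2)+(V\cdot X')^2},\qquad \vec V\equiv\dot{\vec X}-\vec X . \tag{4.1}$$

Dots and primes denote $\partial_\tau$ and $\partial_w$. The quark position is $\vec x(\tau)=\vec X(\tau,w_m)$, and its mass is $m=g\int_{w_m}^\infty dw/\sinh^2w$. It is convenient to define

$$c\equiv\coth w_m=1+\frac mg,\qquad \alpha\equiv\frac{\sinh^2w_m}{g}=\frac{g}{m(m+2g)}, \tag{4.2}$$

so that $\alpha(c+1)=1/m$. We work at leading order in the semiclassical parameter $1/g$, with $m/g$ fixed and arbitrary.

The advantage of these coordinates is that

$$\vec X\to\vec X+\vec Q\,e^\tau \tag{4.3}$$

is an exact symmetry for any constant $\vec Q$. It is a comoving translation, and it leaves both $V$ and $X'$ unchanged. The expansion of (4.1) is in powers of $V$ and $X'$ only, so $Q$ appears in no interaction vertex. The quadratic approximation is therefore as accurate at $|Q|e^\tau\sim1$ as it is at the origin. This removes the restriction $|X|\ll1$ of [8].

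At quadratic order the $n$ directions decouple. For each of them, after dropping a total derivative,

$$S_2=\frac g2\int\frac{d\tau\,dw}{\sinh^2w}\left(\dot X^2+X^2-X'^2\right)+\int d\tau\,F x , \tag{4.4}$$

where we have added an external force $F$. In terms of $z$ this is the action used in [8]. The equation of motion and boundary condition are

$$\ddot X-X=\sinh^2w\,\partial_w\!\left(\frac{X'}{\sinh^2w}\right),\qquad X'(w_m)=-\alpha F. \tag{4.5}$$

For $F=0$ there is a continuum of modes with frequency $\omega>0$,

$$u_\omega(w)=\sqrt{\frac{2}{\pi g(1+\omega^2)}}\,\Big[\cosh w\,\sin\omega(w-w_m)-\omega\sinh w\,\cos\omega(w-w_m)\Big]. \tag{4.6}$$

These are the modes quantized in [8]. But (4.5) is also solved by a profile independent of $w$, namely $X=q(\tau)$ with $\ddot q=q$. In the measure $g\,dw/\sinh^2w$ of the kinetic term, the constant profile has finite squared norm $m$. It is a bound state, and it must be quantized along with the continuum.

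We prove in appendix A that these modes together are complete. The position operator is thus

$$x(\tau)=Q\,e^\tau-\frac{\Pi}{2m}e^{-\tau}+\xi(\tau),\qquad \xi(\tau)=\int_0^\infty\frac{d\omega}{\sqrt{2\omega}}\,u_\omega(w_m)\left(a_\omega e^{-i\omega\tau}+{\rm h.c.}\right), \tag{4.7}$$

with $[Q,\Pi]=i$ and $[a_\omega,a^\dagger_{\omega'}]=\delta(\omega-\omega')$. The operator $Q$ is the final comoving position of the quark.

### 4.2 Fluctuation: correlators and commutators

From (4.6), $u_\omega(w_m)^2=2\alpha\omega^2/[\pi(1+\omega^2)]$. If the continuum is populated at temperature $1/2\pi$, then

$$\langle:\!\xi(\tau)\xi(0)\!:\rangle=\frac{2\alpha}{\pi}\int_0^\infty d\omega\,\frac{\omega}{1+\omega^2}\,\frac{\cos\omega\tau}{e^{2\pi\omega}-1}. \tag{4.8}$$

For $m\gg g$ the prefactor is $\sqrt\lambda/\pi^2m^2$, and (4.8) is exactly the position correlator of [8]. The saturation found there is therefore a property of $\xi$ alone.

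Without normal ordering, $\langle\xi^2\rangle$ has the usual logarithmic ultraviolet divergence of a string endpoint. Variances of $x$ are understood below after smearing with a fixed, narrow, smooth window in time, normalized to leave $e^\tau$ unchanged. The results of section 4.4 do not depend on the window.

The commutator follows from (4.7) and is independent of the state:

$$i[x(\tau),x(0)]=\frac{\sinh\tau}{m}+\frac{2\alpha}{\pi}\int_0^\infty d\omega\,\frac{\omega\sin\omega\tau}{1+\omega^2}=\frac{\sinh\tau}{m}+\alpha\,{\rm sgn}(\tau)\,e^{-|\tau|}. \tag{4.9}$$

By the uncertainty relation, $\Delta x(\tau)\Delta x(0)$ grows at least as fast as a constant times $e^\tau/m$. No state with finite initial spread has a bounded mean squared displacement. In particular, the bound state cannot be removed by a choice of initial conditions.

### 4.3 Dissipation: the causal response

By the Kubo formula, the retarded function $\chi(\tau)$ is (4.9) multiplied by the step function $\theta(\tau)$. Its Fourier transform converges for ${\rm Im}\,\omega>1$ and equals

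$$\chi(\omega)=-\alpha\,\frac{c-i\omega}{1+\omega^2}. \tag{4.10}$$

As a check, the ingoing solution of (4.5) is $(\cosh w-i\omega\sinh w)e^{-i\omega(\tau-w)}$. Inserting it in the boundary condition reproduces (4.10).

For $m\gg g$, (4.10) agrees with the response found in [8], including the pole at $\omega=i$. This pole is the growing mode. The continuum has symmetrized spectrum $\coth(\pi\omega)\,{\rm Im}\chi(\omega)$, so it obeys the fluctuation-dissipation theorem for every mass. That relation involves only real frequencies, however, and it does not imply that the quark reaches equilibrium.

The corresponding Langevin equation is local:

$$\ddot x-x=\alpha\,(cF+\dot F)+N . \tag{4.11}$$

The noise $N=\ddot\xi-\xi$ has symmetrized spectrum $\alpha\,\omega(1+\omega^2)\coth\pi\omega$. A derivative of the force also appears in the flat-space equation of [18].

To see the role of friction, invert $\alpha(c+\partial_\tau)$ and expand for $m\gg g$. The mean motion obeys

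$$(m+g)(\ddot x-x)+g\,\dot x-g\,\dddot x+O(g^2/m)=F. \tag{4.12}$$

The term $g\dot x$ is the friction $\gamma_0=g/m$ of [8]. On the trajectory $x\propto e^\tau$ it cancels against the Abraham-Lorentz term $-g\dddot x$, so it does not slow the escape. Appendix B shows that the absence of drag persists in the full nonlinear classical theory, at any velocity.

### 4.4 Time scales and the escape law

Since the free quark has no equilibrium state, we must say how it is prepared. We hold it in a trap $F=-kx$ for $\tau<0$, let it equilibrate with the Hawking radiation, and release it at $\tau=0$. Define

$$\kappa=k\alpha,\qquad \Omega^2=\kappa c-1 .$$

The response of the trapped quark is

$$\chi_k(\omega)=\frac{\chi}{1+k\chi}=\frac{\alpha(c-i\omega)}{\Omega^2-\omega^2-i\kappa\omega}.$$

The trap is stable precisely when $\Omega^2>0$, which we assume.

Let $x_k(\tau)$ be the position operator if the trap were never removed. It is a stationary Gaussian operator with symmetrized spectrum $\coth(\pi\omega)\,{\rm Im}\chi_k$. The difference $x-x_k$ vanishes for $\tau<0$ and obeys the untrapped equation with force $k\,\theta(\tau)x_k$. Hence

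$$x(\tau)=x_k(\tau)+k\int_0^\infty d\tau'\,\chi(\tau-\tau')\,x_k(\tau').$$

Now split the kernel as

$$\chi(\tau)=\frac{e^\tau}{2m}+\chi_b(\tau),\qquad \chi_b(\tau)=-\frac{e^{-|\tau|}}{2m}+\alpha\,\theta(\tau)e^{-\tau}.$$

The function $\chi_b$ is integrable, and its Fourier transform is (4.10) at real $\omega$. Extending its convolution to $\tau'<0$, and subtracting the added piece, we obtain for $\tau>0$

$$x(\tau)=Q\,e^\tau+\tilde Q\,e^{-\tau}+\xi_{\rm th}(\tau), \tag{4.13}$$

where $\xi_{\rm th}(\omega)=[1+k\chi(\omega)]\,x_k(\omega)$ and

$$Q=\frac{k}{2m}\int_0^\infty d\tau\,e^{-\tau}x_k(\tau),\qquad \tilde Q=k\left(\frac1{2m}-\alpha\right)\int_{-\infty}^0d\tau\,e^{\tau}x_k(\tau). \tag{4.14}$$

Because $|1+k\chi|^2\,{\rm Im}\chi_k={\rm Im}\chi$, the process $\xi_{\rm th}$ has the thermal correlator (4.8). This identifies the result of [8] as the late-time jitter of the quark around the geodesic $x=Qe^\tau$.

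The components of $\vec Q$ are independent centered Gaussians. Their variance is ultraviolet finite, and we evaluate it in appendix C:

$$\sigma^2=\frac{k}{8\pi m^2}\left[\frac1{\Omega^2}+2\,\frac{\psi(1+a_+)-\psi(1+a_-)}{a_+-a_-}\right],\qquad a_\pm=\frac\kappa2\pm\sqrt{\frac{\kappa^2}4-\Omega^2}. \tag{4.15}$$

Here $\psi$ is the digamma function, and the case $a_+=a_-$ is understood as a limit.

At fixed $c$ and $\kappa$, the operators $Q$, $\tilde Q$ and $\xi_{\rm th}$ all have variance of order $1/g$. By (4.13), each component of $\vec x(\tau)$ is Gaussian with variance $\sigma^2e^{2\tau}[1+O(e^{-\tau})]$. The quark reaches distances of order one when $e^\tau\sim\sqrt g$, and by then the correction is $O(g^{-1/2})$. At leading order, the probability that it is still inside the horizon is therefore

$$\boxed{\;p_1(\tau)=\frac{1}{\Gamma(n/2)}\;\gamma\!\left(\frac n2,\frac{e^{-2\tau}}{2\sigma^2}\right)\;} \tag{4.16}$$

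where $\gamma$ is the lower incomplete gamma function. At late times this behaves as $(2\sigma^2)^{-n/2}e^{-n\tau}/\Gamma(1+n/2)$, which attains the exponent in (3.2).

To the same accuracy, the crossing time is $\tau_*=-\log|\vec Q|$. The variable $|\vec Q|^2/2\sigma^2$ has a gamma distribution of shape $n/2$, and its logarithm has mean $\psi(n/2)$ and variance $\psi'(n/2)$. Thus

$$\langle\tau_*\rangle=-\frac12\log(2\sigma^2)-\frac12\psi\!\left(\frac n2\right),\qquad {\rm Var}\,\tau_*=\frac14\psi'\!\left(\frac n2\right). \tag{4.17}$$

The mass, the coupling and the trap only shift the distribution. In four dimensions its variance is $(\pi^2/8-1)H^{-2}$.

For example, take $m\gg g$ and $k=2m$. Then $\sigma^2=\coth(\pi)/4m$ and, restoring units,

$$H\langle\tau_*\rangle=\frac12\log\left(\frac{2m\tanh\pi}{H}\right)-\frac12\psi\!\left(\frac n2\right).$$

The lifetime is logarithmic in the mass, while the relaxation time $1/\gamma_0$ of [8] is linear in it. A sufficiently heavy quark leaves long before that time.

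Finally, we translate to the time of the static observer. By (2.2), the trajectory $r=|\vec Q|e^\tau$ is $r^2=|\vec Q|^2e^{2t}/(1+|\vec Q|^2e^{2t})$. Averaging over the gamma distribution gives

$$\boxed{\;\langle r^2(t)\rangle=1-\zeta^{n/2}e^{\zeta}\,\Gamma\!\left(1-\frac n2,\zeta\right),\qquad \zeta=\frac{e^{-2t}}{2\sigma^2}\;} \tag{4.18}$$

for $t\gg1$, where $\Gamma(\cdot,\cdot)$ is the upper incomplete gamma function. This replaces the late-time displacement of [8]. It grows as $n\sigma^2e^{2t}$ and then tends to the horizon value $1$.

## 5 Other thermal states

At $T\neq T_{\rm dS}$ the bath singles out a static patch, and the symmetry (4.3) is lost. One might then hope that a hot enough bath, with its gradient of local temperature, could trap the quark. We now test this in the geometry (2.4).

The brane is again a surface of constant Fefferman-Graham coordinate $z$ in the de Sitter frame. Near $\phi=0$ it has the form $R=R_m-\frac12K\phi^2$, and we take $R_m>\max(1,R_h)$. Appendix D shows that $K$ is finite and positive, with

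$$\frac1K=\frac1{R_m}+\frac{d}{2}\int_{R_m}^\infty\frac{dR}{R^d}\,\frac{\mu}{\sqrt{h(R)h(R_m)}}. \tag{5.1}$$

### 5.1 Static configurations

A static string is a geodesic of the metric $dR^2+hR^2d\mathbb H_n^2$. Its conserved momentum $J$ along $\mathbb H_n$ satisfies $J^2\leq hR^2$. A string that reaches the horizon thus has $J=0$ and is radial. Its endpoint is free only where the brane is orthogonal to the radial direction, and by appendix D this happens only at $\phi=0$.

There is therefore no static equilibrium away from the origin at any temperature. The field theory reason is that the bath is homogeneous in the conformal frame $\mathbb R\times\mathbb H_n$. The gradient of local temperature is entirely due to the Weyl factor.

### 5.2 The unstable mode

Let $\phi$ now denote one normal coordinate on $\mathbb H_n$. Define $R_*$ by $dR_*=dR/h$, with $R_*=0$ at $R_m$. Expanding the action, including the displacement of the endpoint along the brane, gives

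$$S_2=\frac g2\int dt\left[\int_{-\infty}^0dR_*\,R^2\left((\partial_t\phi)^2-(\partial_*\phi)^2\right)+K\,\phi^2\big|_{R_*=0}\right]. \tag{5.2}$$

The spatial operator is self-adjoint, so a normalizable growing mode has time dependence $e^{st}$ with real $s>0$. It obeys $\partial_*(R^2\partial_*\phi)=s^2R^2\phi$, with $R^2\partial_*\phi=K\phi$ at the endpoint.

For the solution that decays at the horizon, let $Z(s)$ be the value of $R^2\partial_*\phi/\phi$ at the endpoint. Integration by parts and the Dirichlet principle give

$$Z(s)=\min_{\phi(0)=1}\int_{-\infty}^0dR_*\,R^2\left[(\partial_*\phi)^2+s^2\phi^2\right]. \tag{5.3}$$

Hence $Z$ is continuous and strictly increasing in $s$. With $R^2$ replaced by one, the minimum would be $s$, so $sR_h^2\leq Z(s)\leq sR_m^2$. It follows that the boundary condition

$$Z(\nu)=K \tag{5.4}$$

has exactly one positive root $\nu$. Equation (5.4) is the holographic counterpart of the Grote-Hynes equation [13].

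Now raise the temperature at fixed $R_m$. Then $\mu$ increases and $h$ decreases, so the solution of $dR/dR_*=h$ with $R(0)=R_m$ increases at every $R_*<0$. By (5.3), $Z(s)$ increases.

At the same time $K$ decreases. Indeed, both factors of $h$ in (5.1) have the form $A-\mu B$ with $A,B>0$, and

$$\frac{\partial}{\partial\mu}\frac{\mu}{\sqrt{h_1h_2}}=\frac{1}{2\sqrt{h_1h_2}}\left(\frac{A_1}{h_1}+\frac{A_2}{h_2}\right)>0 .$$

Both effects lower the root of (5.4), so $\nu$ is *strictly decreasing in $T$*.

At $\mu=0$ the function $\phi=\sqrt{R^2-1}/R$ solves the mode equation with $s=1$ and gives $Z(1)=R_m=K$. This recovers the bound state of section 4. Restoring units, we have in every dimension and for every allowed $R_m$

$$\nu>H\ \ \text{if}\ \ T<T_{\rm dS},\qquad \nu=H\ \ \text{if}\ \ T=T_{\rm dS},\qquad 0<\nu<H\ \ \text{if}\ \ T>T_{\rm dS}. \tag{5.5}$$

We can also bound the rate. As a function of the endpoint position, $Z$ obeys $\partial_*Z=s^2R^2-Z^2/R^2$ and tends to $sR_h^2$ at the horizon. Using $Z\geq sR_h^2$ on the right-hand side and integrating, we find

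$$R_h^2\,\nu\leq K\leq R_h^2\,\nu+M\nu^2,\qquad M=\int_{R_h}^{R_m}dR\,\frac{R^4-R_h^4}{R^2h}. \tag{5.6}$$

The second inequality says that the quark escapes at least as fast as a memoryless particle with mass $gM$, friction $gR_h^2$ and spring constant $-gK$.

For $\mu\geq0$ we have $h\geq R^2-R_h^2$, and hence $M\leq R_m$. In the regime $1\ll R_h\ll R_m\ll R_h^2$ the two bounds then coincide asymptotically, with $K\simeq R_m\simeq m/g$ and $R_h\simeq4\pi T/d$. Restoring units,

$$\nu\simeq\frac{d^2\,mH^2}{8\pi\sqrt\lambda\,T^2}. \tag{5.7}$$

A hot plasma can make the instability arbitrarily slow, but it cannot remove it.

## 6 Conclusions and outlook

We have shown that Hawking radiation does not confine a massive quark to the static patch. In the Bunch-Davies vacuum the quark follows a randomly selected geodesic, with stationary thermal fluctuations around it. The noise and response computed in [8] are correct for large mass, and they describe these fluctuations. The geodesic is selected by a bound state of the string, which leads to the escape law (4.16) and the displacement (4.18). Away from $T_{\rm dS}$ the same mode survives with a modified rate.

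These results have different ranges of validity. The bound (3.2) is nonperturbative and uses only the two assumptions of section 3. The formulas of section 4 hold for every $m/\sqrt\lambda H$ and at all distances, at leading order in $1/\sqrt\lambda$ and within the cutoff model of the brane. At other temperatures, we have excluded off-center static solutions of the full classical equations, but we have followed the time dependence only near the origin.

Two extensions seem natural. One is to follow the unstable mode at $T\neq T_{\rm dS}$ into the nonlinear regime, where the drag no longer cancels. The other is to compute the first non-Gaussian correction to the distribution of $Q$ from the quartic vertices of (4.1).

## A Completeness of the mode functions

Set $\varphi=\sqrt g\,X/\sinh w$, so that the kinetic norm becomes that of $L^2(w_m,\infty)$. The gradient term in (4.4) is $\|D\varphi\|^2$, where

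$$D=\partial_w+\coth w,\qquad D^\dagger=-\partial_w+\coth w .$$

Since $\coth w$ is bounded on this half-line, $D$ is closed on the Sobolev space $H^1$. Its adjoint acts on the functions in $H^1$ that vanish at $w_m$. The equation of motion is $\ddot\varphi=(1-D^\dagger D)\varphi$, and the domain of $D^\dagger D$ enforces $X'(w_m)=0$.

The partner operator is

$$DD^\dagger=-\partial_w^2+\coth^2w-\frac1{\sinh^2w}=-\partial_w^2+1,$$

with a Dirichlet condition. It has no kernel, and its complete orthonormal set of generalized eigenfunctions is $e_\omega=\sqrt{2/\pi}\,\sin\omega(w-w_m)$.

By polar decomposition, $D^\dagger D$ restricted to $(\ker D)^\perp$ is unitarily equivalent to $DD^\dagger$. Its normalized eigenfunctions are $D^\dagger e_\omega/\sqrt{1+\omega^2}$, which give (4.6). The remaining space $\ker D$ is one-dimensional and is spanned by the square-integrable function $1/\sinh w$. This is the constant profile of $X$, and the set is complete.

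## B Nonlinear motion of a free quark

Write AdS as the hyperboloid $Y^2=-1$ in $\mathbb R^{2,d}$, with the brane at $Y^{-1}=c$. Let $e(\eta)$ be a timelike curve in the unit de Sitter hyperboloid, with proper time $\eta$ and proper acceleration $a=\ddot e-e$. In this appendix dots denote $\partial_\eta$. Mikhailov's purely ingoing solutions [19] take the form

$$Y(\eta,u)=\dot L+uL,\qquad L=(1,e).$$

Using $L^2=0$, $\dot L^2=-1$ and $\ddot L^2=1+a^2$, the induced metric is

$$ds^2=(1+a^2-u^2)\,d\eta^2+2\,d\eta\,du .$$

One checks directly that $\Box Y=2Y$, so the surface is extremal. It meets the brane at $u=c$.

A free endpoint requires the vector

$$\partial^uY=\ddot L+c\dot L+(c^2-1-a^2)L$$

to be normal to the brane. The vector $(0,a)$ is tangent to the brane, because $a$ is orthogonal to $e$ and $\dot e$. Its product with $\partial^uY$ is $a^2$. Since $a$ is spacelike or zero, a free endpoint implies $a=0$.

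Conversely, if $a=0$, the $\mathbb R^{1,d}$ part of $\partial^uY$ is $c(ce+\dot e)$, so this vector is normal to the brane. The endpoint then traces the de Sitter curve

$$\frac{c\,e+\dot e}{\sqrt{c^2-1}}=e(\eta+w_m),$$

which is a geodesic. Every solution in this family with a free endpoint thus describes exact geodesic motion, whatever the mass and velocity.

## C The variance of the growing mode

From the expression for $\chi_k$,

$${\rm Im}\chi_k=\frac{\alpha\,\omega(1+\omega^2)}{(\Omega^2-\omega^2)^2+\kappa^2\omega^2}=\frac{1+\omega^2}{k}\,{\rm Im}\,\mathcal G(\omega),\qquad \mathcal G=\frac1{\Omega^2-\omega^2-i\kappa\omega}.$$

The filter $\theta(\tau)e^{-\tau}$ in (4.14) has a Fourier transform of squared modulus $1/(1+\omega^2)$. Therefore

$$\sigma^2=\frac{k}{4m^2}\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,\coth(\pi\omega)\,{\rm Im}\,\mathcal G(\omega).$$

This is the integral that gives the position variance of an Ohmic oscillator [20]. To evaluate it, use

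$$\pi\coth\pi\omega=\sum_{j\in\mathbb Z}\frac{\omega}{\omega^2+j^2},\qquad \mathcal G(i|j|)=\int_{-\infty}^\infty\frac{d\omega}{\pi}\,\frac{\omega\,{\rm Im}\,\mathcal G(\omega)}{\omega^2+j^2}.$$

The second identity holds because $\mathcal G$ is analytic and decaying in the upper half-plane. We obtain

$$\sigma^2=\frac{k}{8\pi m^2}\sum_{j\in\mathbb Z}\frac1{j^2+\kappa|j|+\Omega^2}.$$

The denominator is $(|j|+a_+)(|j|+a_-)$, and partial fractions give (4.15). For $m/g\to\infty$ at fixed $k/m$, we have $\kappa\to0$ and $\Omega^2\to k/m-1$, so that

$$\sigma^2\simeq\frac{(1+\Omega^2)\coth\pi\Omega}{8m\,\Omega}.$$

## D The cutoff surface at general temperature

The function $\Sigma=-\log z$ has unit gradient, and its asymptotic form is fixed by the de Sitter conformal frame:

$$h(\partial_R\Sigma)^2+\frac{(\partial_\phi\Sigma)^2}{R^2}=1,\qquad \Sigma\to\log(R\cosh\phi)\quad(R\to\infty).$$

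Its gradient lines are geodesics of $dR^2/h+R^2d\phi^2$. Along each of them $\partial_\phi\Sigma$ is conserved and equals $\tanh\phi_0$, where $\phi_0$ is the point at which the line meets the boundary. The normal to a level surface is therefore radial only on the line $\phi_0=0$, which is the axis. This is the fact used in section 5.1.

Near the axis, write $\Sigma=\Sigma_0(R)+\frac12b(R)\phi^2+\dots$, and let primes denote $\partial_R$. Then

$$\Sigma_0'=\frac1{\sqrt h},\qquad \left(\frac1b\right)'=\frac1{R^2\sqrt h},\qquad b(\infty)=1 .$$

The level surface through $R_m$ has $K=b\sqrt h$ evaluated at $R_m$, so

$$\frac{\sqrt{h(R_m)}}{K}=1-\int_{R_m}^\infty\frac{dR}{R^2\sqrt h}. \tag{D.1}$$

Integrating the identity

$$\left(\frac{\sqrt h}{R}\right)'=\frac1{R^2\sqrt h}+\frac d2\,\frac{\mu}{R^d\sqrt h}$$

from $R_m$ to infinity turns (D.1) into (5.1).

For $\mu\geq0$, (5.1) shows that $0<K\leq R_m$. For $\mu<0$ we have $h>R^2-1$. The integral in (D.1) is then smaller than $\int_1^\infty dR/(R^2\sqrt{R^2-1})=1$, so $K$ is again finite and positive.
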